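# Top EW couplings and loop compensation: bounds valid for any number of heavy quarks

Claude

*Autonomous unpublished manuscript*

**Abstract:** Loop constraints on the top electroweak couplings usually assume something about compensating contributions from heavy states. I remove this assumption for all vector-like quark sectors which contain only the charges 2/3 and −1/3. At one loop, the T parameter and the Zbb vertex obey inequalities which are exact in the mixing angles and independent of the number of multiplets and of their Yukawa couplings. The bound on V_tb is optimal and the bound on Zt_Rt_R is nearly so. For top partners above 1.5 TeV, present data limit the deviations to 1.7% for t_L and 2.7% for t_R. Weaker limits hold when bottom mixing is allowed. A counterexample shows that the restriction on the charges cannot be dropped.

## I Introduction

Anomalous top couplings enter the parameters ε₁ (equivalently T) and ε_b through loops, with a logarithmic dependence on a cut-off Λ [1]. Richard [2] used this to test a series of BSM predictions. Heavy states could cancel the logarithms, so he allowed by hand for |δε₁/ε₁| < 1.5 and |δε_b/ε_b| < 1.5, with Λ = 1 TeV. Deviations of 20% then survive.

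Later work has tightened the limits in two ways.

- Effective theory analyses compute the logarithms with growing accuracy [3,4]. They need an assumption on the other operators generated at the heavy scale. For instance, Haisch [5] finds that current operators can shift the top width by about 2%, barring tuned cancellations.
- Explicit models include the heavy loops, but for a fixed field content. The fits of [6,7] take one multiplet at a time, and [6] warns that cancellations in larger sectors can relax the limits. Such sectors have been studied numerically [8,9,10].

Here I minimise over all sectors at once, within the class of vector-like quarks with ordinary charges. I show that no number of such quarks can compensate the effect of top mixing. To my knowledge, no bound uniform in the number of multiplets and in their mutual Yukawa couplings has been given before.

The framework is a renormalisable theory with one Higgs doublet, treated at one loop. I set m_b = 0 and neglect mixing with the first two generations. All new quarks have masses at least M > m_t. I use units m_t = 1 and write

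$$r=M^2/m_t^2,\qquad \lambda=1-|V_{tb}|^2 .$$

The quark loops are normalised to the SM top loop:

$$\epsilon_1^{\rm quarks}=\frac{3G_Fm_t^2}{8\sqrt2\pi^2}\,\mathcal T,\qquad \epsilon_b^{\rm quarks}=-\frac{G_Fm_t^2}{4\sqrt2\pi^2}\,\mathcal B .$$

The SM has 𝒯 = ℬ = 1, and the new contribution to T is 1.19(𝒯 − 1). As in [1,2], ε_b is taken in the gaugeless limit. The numerical limits of Table I use only T.

## II The singlet case

Consider first one singlet of mass M mixing with t_L. The known result [7,11] is 𝒯 = ℬ = Φ(λ,r), which can be written

$$\Phi(\lambda,r)=\int_0^\infty\! ds\left[\frac{1-\lambda}{s+1}+\frac{\lambda r}{s+r}\right]^2=1+A\lambda+(r-1-A)\lambda^2,\qquad A=\frac{2r\ln r}{r-1}-2 .\tag{1}$$

The integral shows that Φ increases with both λ and r.

With more multiplets, interference terms of either sign appear, and they grow with the Yukawa couplings between heavy states. Nevertheless, (1) will turn out to be the lowest value attainable. The method is to write 𝒯 as an integral of squares and keep the entries which the top couplings control.

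## III The general case

### 3.1 Predictions

Without exotic charges, the only possible multiplets are singlets U and D and doublets Q = (T,B). I allow any number of each, with arbitrary complex masses and Yukawa couplings.

Label the mass eigenstates by a, with masses m_a and x_a = m_a². Let L_a and R_a be the doublet components of their left- and right-handed eigenvectors. The W couplings between an up-type state i and a down-type state j are V_ij = L_i†L_j and R_i†R_j. The matrices of 2|T₃| are given by the same products between states of equal charge.

Completeness and SU(2) invariance give three sum rules. Each holds separately for the sum over up-type states and for the sum over down-type states:

$$\sum_a L_aL_a^\dagger=1,\qquad \sum_a R_aR_a^\dagger=1,\qquad \sum_a m_aL_aR_a^\dagger=M_Q .\tag{2}$$

Here M_Q is the gauge invariant doublet mass matrix. It has one more row than columns.

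As in [2], the Ztt couplings are (g/2c_W)(1 − 4s_W²/3 + κ_L) and (g/2c_W)(−4s_W²/3 + κ_R). Then κ_L = |L_t|² − 1 and κ_R = |R_t|². Since |V_tb| ≤ |L_t| ≤ 1,

$$-\lambda\le\kappa_L\le0,\qquad \kappa_R\ge 0 .\tag{3}$$

These signs are well known [12]. For s_W² = 0.231, the relative deviations are δt_L/t_L = κ_L/0.692 and δt_R/t_R = −κ_R/0.308.

### 3.2 Constraints

#### 3.2.1 Loop predictions

Let σ_a = +1 for up-type and −1 for down-type states. The formula of Lavoura and Silva [11] (see also eq. (3.1) of [7]) reads

$$\mathcal T=-\frac12\sum_{a,b}\sigma_a\sigma_b\Big[\big(|L_a^\dagger L_b|^2+|R_a^\dagger R_b|^2\big)\theta_+ +2\,{\rm Re}\big(L_a^\dagger L_b\,R_b^\dagger R_a\big)\theta_-\Big],\tag{4}$$

$$\theta_+=x_a+x_b-\frac{2x_ax_b}{x_a-x_b}\ln\frac{x_a}{x_b},\qquad \theta_-=2m_am_b\left[\frac{x_a+x_b}{x_a-x_b}\ln\frac{x_a}{x_b}-2\right].$$

With g_a = 1/(s + x_a), direct integration gives

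$$\theta_+=\int_0^\infty\! ds\,s^2(g_a-g_b)^2,\qquad \theta_-=2m_am_b\int_0^\infty\! ds\,s\,(g_a-g_b)^2 .$$

Insert these in (4) and expand the squares under the integral. The terms in g_a² and g_b² vanish by (2). The cross terms give

$$\mathcal T=\int_0^\infty\! ds\,J(s),\qquad J=s^2\|D_L\|^2+s^2\|D_R\|^2+4s\|F\|^2,\tag{5}$$

where ‖X‖² = Tr X†X and

$$D_L=\sum_a\sigma_ag_aL_aL_a^\dagger,\qquad D_R=\sum_a\sigma_ag_aR_aR_a^\dagger,\qquad F=\sum_a\sigma_ag_am_aL_aR_a^\dagger .$$

This is a matrix version of the classic positivity of Δρ [13]. A similar square is known for dynamical quark masses [14]. Positivity alone only says 𝒯 ≥ 0, whereas we need a bound above the SM value 1.

For the vertex, suppose that b_L is a pure doublet, so that Zb_Lb_L is unmodified at tree level. Then e = L_b is a unit vector, orthogonal to the L_j of all other down-type quarks. In the gaugeless limit [15], b_L interacts only with the charged Goldstone boson, through (√2/v) Σ_i m_i V_ib ū_iR b_L G⁺ + h.c.

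The electric and baryonic currents receive no correction at zero momentum. The Z charge may therefore be replaced by T₃ − Q/2 + B, with B the baryon number. This charge vanishes for b_L and G⁺, and equals T₃ for up-type quarks. A single diagram remains, with the current attached to the up-type line.

Let I^L and I^R be the matrices of 2T₃ for up-type quarks. After Wick rotation and angular averaging, the diagram gives δg_L^b = −ε_b/2 = ℬ m_t²/(16π²v²), with

$$\mathcal B=\int_0^\infty\! ds\sum_{i,j}V_{ib}^*V_{jb}\,m_im_j\,g_ig_j\Big(m_im_jI^L_{ij}+\frac s2 I^R_{ij}\Big).\tag{6}$$

General expressions for this vertex can be found in [16]. In our class I^L_ij = L_i†L_j and I^R_ij = R_i†R_j, while

$$sD_Le=-\sum_i x_ig_iV_{ib}L_i,\qquad F^\dagger e=\sum_i m_ig_iV_{ib}R_i .$$

Hence

$$\mathcal B=\int_0^\infty\! ds\Big(s^2|D_Le|^2+\frac s2|F^\dagger e|^2\Big).\tag{7}$$

#### 3.2.2 The left-handed coupling

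**Result 1.** *For any set of U, D and Q in which b_L is a pure doublet,*

$$\mathcal T\ \ge\ \mathcal B\ \ge\ \Phi(\lambda,r).\tag{8}$$

*One singlet of mass M gives equality throughout.*

*Proof.* The integrand of (7) is at most that of (5), which is the first inequality. Next, s|D_Le| ≥ f, where

$$f\equiv-s\,e^\dagger D_Le=\sum_i|V_{ib}|^2\frac{x_i}{s+x_i}\ \ge\ \frac{1-\lambda}{s+1}+\frac{\lambda r}{s+r}.$$

The last step uses Σ_i|V_ib|² = 1 and x_i ≥ r for i ≠ t. Squaring and integrating gives (1). ∎

The one-singlet limit on V_tb is therefore the exact limit for the whole class. The correlation between T and Zbb noticed in particular models [9] here becomes the inequality 0 ≤ ℬ − 1 ≤ 𝒯 − 1.

#### 3.2.3 The right-handed coupling

This case is harder, because heavy up-type and heavy down-type states both contribute, with opposite signs, to the relevant entries of (5). I call a *top partner sector* any set of U and Q with arbitrary couplings among themselves and to q_L and t_R, but no Yukawa coupling to down-type singlets. Define

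$$C=\int_0^\infty\!\frac{4rs\,ds}{(s+1)^2(2s+r)}=\frac{4r}{r-2}\left[\frac{r\ln(r/2)}{r-2}-1\right],\qquad K=C\left(\sqrt{\kappa_R}-\sqrt{\frac{\lambda+\kappa_L}{r}}\right)_+^2,$$

where y₊ = max(y,0).

**Result 2.** *For any top partner sector,*

$$\boxed{\ \mathcal T\ \ge\ \Phi(\lambda,r)+(1-\lambda)\,\frac{K^2}{K+4\lambda}\ }\tag{9}$$

*The fraction is read as zero if K = λ = 0.*

*Proof.* The idea is to bound J by the entries of a positive matrix. A heavy contribution large enough to cancel the top in one entry must then cost at least as much in the others.

**Step 1: a positive matrix.** The heavy down-type masses are the singular values M_j ≥ √r of M_Q. Choose bases such that M_Q f_j = M_j e_j and e†M_Q = 0. The symbol ⊥ denotes the components orthogonal to e.

Let 𝓜 be the up-type mass matrix and Y its block connecting left doublets to right singlets. Let n_i be the singlet part of the i-th right eigenvector. The eigenvalue equation gives

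$$Yn_i=m_iL_i-M_QR_i .\tag{10}$$

Introduce

$$H=\begin{pmatrix}0&\mathcal M\\ \mathcal M^\dagger&0\end{pmatrix},\qquad H_Q=\begin{pmatrix}0&M_Q\\ M_Q^\dagger&0\end{pmatrix},\qquad p=\sqrt s .$$

Here H_Q is the doublet block of H. Call W its doublet–singlet block, and call S the singlet block of (H − ip)⁻¹. Block inversion gives

$$X\equiv\begin{pmatrix}ipD_L&F\\F^\dagger&ipD_R\end{pmatrix}=\big[(H-ip)^{-1}\big]_{\rm doublet}-(H_Q-ip)^{-1}=(H_Q-ip)^{-1}WSW^\dagger(H_Q-ip)^{-1}.$$

Write (H_Q − ip)⁻¹ = 𝒰Ω, with Ω = (H_Q² + s)^(−1/2). The matrix 𝒰 is unitary, commutes with Ω and satisfies 𝒰e = ie. Then 𝒰†X𝒰† = ΩWSW†Ω, and the left–left block of this matrix is (i/p)Z, where

$$Z=\sum_iz_iz_i^\dagger\ \ge0,\qquad z_i=\sqrt{sg_i}\;\Omega\,Yn_i .$$

By (10), |e†z_i|² = |V_ib|² x_i g_i, so that Z_ee = f.

**Step 2: comparison with J.** Split the entries in (5) into three groups.

- The ee entry contributes f² = Z_ee².
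- The entries with no index e contribute at least s‖X_⊥⊥‖². Since 𝒰 is unitary and preserves ⊥, this is at least ‖Z_⊥⊥‖².
- The remaining entries contribute Σ_j (2s²|d_j|² + 4s|φ_j|²), with d_j = e_j†D_Le and φ_j = f_j†F†e.

For the last group, use 𝒰† = Ω(H_Q − ip). This gives

$$|Z_{je}|^2=\frac{s\,|M_j\varphi_j+sd_j|^2}{M_j^2+s}.$$

By the Cauchy–Schwarz inequality,

$$2s^2|d_j|^2+4s|\varphi_j|^2\ \ge\ \frac{4s\,|M_j\varphi_j+sd_j|^2}{M_j^2+2s}\ \ge\ 2k|Z_{je}|^2,\qquad k=\frac{2(s+r)}{2s+r}.$$

Altogether,

$$J\ \ge\ Z_{ee}^2+2k|Z_{\perp e}|^2+\|Z_{\perp\perp}\|^2 .\tag{11}$$

**Step 3: separating the top.** Up to a phase, write

$$z_t=\begin{pmatrix}\sqrt\alpha\\ z\end{pmatrix},\qquad \sum_{i\ne t}z_iz_i^\dagger=\begin{pmatrix}\gamma&h^\dagger\\h&N\end{pmatrix},\qquad \beta=|z|^2 .$$

By (10), z is proportional to Ω(L_t^⊥ − M_QR_t), and |L_t^⊥|² = λ + κ_L. The triangle inequality and M_j² ≥ r then bound β. With the values of |e†z_i|² found above,

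$$\alpha=\frac{1-\lambda}{s+1},\qquad \gamma\ge\frac{\lambda r}{s+r},\qquad \beta\ge\frac{sr}{(s+1)(s+r)}\,\frac KC .\tag{12}$$

Let η be the largest eigenvalue of N, and put ν = z†Nz ≤ βη. Positivity of the heavy part gives |z†h|² ≤ γν. For any 0 ≤ θ ≤ 1, the inequality |a|² ≥ 2Re(b†a) − |b|² with b = θ√α z yields

$$|Z_{\perp e}|^2=|\sqrt\alpha\,z+h|^2\ \ge\ (2\theta-\theta^2)\alpha\beta-2\theta\sqrt{\alpha\gamma\nu}.$$

Also ‖Z_⊥⊥‖² ≥ β² + 2ν + η². Put u = s/(s + r) and apply the arithmetic–geometric mean inequality twice:

$$4k\theta\sqrt{\alpha\gamma\nu}\le2\theta^2k^2u\,\alpha\gamma+\frac{2\nu}{u},\qquad \frac{2\nu}{u}-2\nu=\frac{2r\nu}{s}\le\beta^2+\frac{r^2}{s^2}\eta^2 .$$

Then (11) becomes

$$J\ \ge\ \alpha^2+\gamma^2+2(1-\theta^2k^2u)\,\alpha\gamma+2k(2\theta-\theta^2)\,\alpha\beta+\Big(1-\frac{r^2}{s^2}\Big)\eta^2 .\tag{13}$$

**Step 4: the last term has a non-negative integral.** Let Ŷ be the s-independent matrix with entries e_j†Yn_i, for i ≠ t. Then η = s n(s)/(s + r)², where n(s) is the squared operator norm of

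$${\rm diag}\sqrt{\frac{s+r}{s+M_j^2}}\;\cdot\;\hat Y\;\cdot\;{\rm diag}\sqrt{\frac{s+r}{s+x_i}} .$$

Because M_j² ≥ r and x_i ≥ r, every diagonal entry is non-decreasing in s and at most 1. So n(s) is non-decreasing and bounded.

The substitution s → r²/s shows that ∫₀^∞ ds (s² − r²)/(s + r)⁴ = 0. Therefore

$$\int_0^\infty\! ds\Big(1-\frac{r^2}{s^2}\Big)\eta^2=\int_0^\infty\! ds\,\frac{(s^2-r^2)\,\big[n(s)^2-n(r)^2\big]}{(s+r)^4}\ \ge\ 0 .$$

This step is what removes all dependence on the heavy Yukawa couplings.

**Step 5: integration.** Since k²u = 4s(s + r)/(2s + r)² ≤ 1, the other terms of (13) increase with β and γ. We may thus insert the lower bounds (12). Using

$$\int_0^\infty\frac{8rs\,ds}{(s+1)(2s+r)^2}\le\int_0^\infty\frac{8r\,ds}{(2s+r)^2}=4,$$

one finds

$$\mathcal T\ \ge\ \Phi+(1-\lambda)\big[(2\theta-\theta^2)K-4\theta^2\lambda\big].\tag{14}$$

The choice θ = K/(K + 4λ) gives (9). ∎

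Little room is left to improve (9). It is saturated for κ_R = 0 by one singlet. For one doublet of mass M, (5) gives, to first order in κ_R,

$$\mathcal T-1=\left[\frac{(4r+2)\ln r}{r-1}-6\right]\kappa_R,\qquad \kappa_L=0,\qquad \lambda=\kappa_R/r .$$

At M = 1.5 TeV this is 11.65κ_R, while (9) guarantees 10.96κ_R for any sector with the same couplings.

At large r, the terms linear in λ and in κ_R have coefficients A ≈ 2 ln r − 2 and C ≈ 4 ln r − 6.77. The logarithms are those of [1,2] with Λ = M. They are thus, up to the explicit corrections in (9), a lower bound on the complete one-loop result.

#### 3.2.4 Bottom mixing

Now allow all Yukawa couplings, including those which shift Zb_Lb_L at tree level by δg_L^b = δ/2, where δ = 1 − |L_b|². Define μ = 1 − |V_tb|²/(1 − δ).

**Result 3.** *For any vector-like quark sector without exotic charges,*

$$\mathcal T\ \ge\int_0^\infty\! ds\left(\frac{1-\mu}{s+1}+\frac{\mu r}{s+r}-\delta\right)_+^2+4(1-\mu)\,\kappa_R\,\psi\!\left(\frac{\sqrt{(1-\mu)\kappa_Rr}}{\sqrt\mu+\sqrt\delta}\right),\tag{15}$$

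*where ψ(y) = 0 for y ≤ 1 and, for y > 1,*

$$\psi(y)=\int_0^{y-1}\! ds\,s\Big(\frac1{s+1}-\frac1y\Big)^2=\Big(1+\frac2y\Big)\ln y-\frac52+\frac2y+\frac1{2y^2}.$$

*Proof.* Take e = L_b/|L_b|. The weights |L_a†e|² sum to 1 for each charge. Their heavy parts sum to μ for up-type and to δ for down-type states. By (2),

$$-s\,e^\dagger D_Le=\sum_a\sigma_a|L_a^\dagger e|^2x_ag_a ,$$

and the down-type terms subtract at most δ. This gives the first term of (15).

Next, project F†e on R_t/|R_t|. The top contributes √((1 − μ)κ_R)/(s + 1) in modulus, and the massless b contributes nothing. Heavy states have m_ag_a ≤ 1/√r. By (2) and Cauchy–Schwarz, they contribute at most (√μ + √δ)/√r. Inserting this in the term 4s‖F‖² of (5) gives the second term. ∎

## IV Consequences for the proposed models

The 2026 Gfitter analysis [17] finds T = 0.02 ± 0.05 with S free and U = 0. The one-sided 95% limit is then 𝒯 − 1 ≤ Δ = 0.086, for m_t = 172.5 GeV. With U also free, T = 0.05 ± 0.12 and Δ = 0.207. If bosonic new physics contributes an amount T′, one should subtract T′/1.19 from Δ.

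Result 1 gives λ ≤ λ₀, where Φ(λ₀,r) = 1 + Δ. Equation (14) with θ = 1 gives

$$\Delta\ge(A-4)\lambda+(1-\lambda_0)K .$$

Since √κ_R ≤ √(K/C) + √(λ/r), Cauchy–Schwarz yields, for A > 4,

$$\kappa_R\ \le\ \Delta\left[\frac1{(1-\lambda_0)\,C}+\frac1{(A-4)\,r}\right].\tag{16}$$

**Table I: Largest deviations allowed in any top partner sector. Both Z couplings can only decrease in magnitude.**

| M (TeV) | Δ | A | C | λ₀ | κ_R | δt_L/t_L | δt_R/t_R |
|---|---|---|---|---|---|---|---|
| 1.0 | 0.086 | 5.24 | 8.51 | 0.0152 | 0.0123 | −2.2% | −4.0% |
| 1.5 | 0.086 | 6.77 | 11.22 | 0.0114 | 0.0082 | −1.7% | −2.7% |
| 3.0 | 0.086 | 9.46 | 16.32 | 0.0074 | 0.0054 | −1.1% | −1.7% |
| 1.5 | 0.207 | 6.77 | 11.22 | 0.0245 | 0.0199 | −3.5% | −6.5% |

These are one-loop numbers. Higher orders are not included; in the effective theory, running reduces the loop effects by 15–25% [5].

Bottom mixing weakens the limits but does not remove them. Take M = 1.5 TeV and δ ≤ 0.002, which corresponds to the 10⁻³ sensitivity of R_b. The first term of (15) is convex in μ and lies above its tangent 0.975 + 5.9μ. Hence

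$$5.9\mu+4(1-\mu)\kappa_R\,\psi\le0.111 ,$$

which gives μ < 0.019 and λ < 0.021.

For κ_R ≥ 0.04, split the range of √μ into [0, 0.06], [0.06, 0.09] and [0.09, 0.138]. Evaluating each term at its least favourable end point, the left side exceeds 0.115 on every interval. So κ_R < 0.04.

### 4.1 Comments on the LH model

Reference [2] retained δt_L/t_L = −15% for the Little Higgs model and suggested that the heavy quark sector could supply the compensation. By (3), this deviation requires λ ≥ 0.104. For M ≥ 1 TeV, Result 1 then gives

$$\delta\epsilon_b/\epsilon_b\ge0.84,\qquad T\ge1.0 .$$

No additional quarks satisfying the hypotheses of Result 1 can lower either number. Meeting the limit on T would need a partner below 250 GeV. Other sectors of the model may shift T, but a purely oblique contribution leaves the excess in ε_b untouched.

### 4.2 Comments on the composite and RS models

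Every entry in Table I of [2] either has a sign forbidden by (3) or exceeds the limits above. None of them can arise from top partners with ordinary charges alone.

This does not exclude the models themselves. Custodial models contain quarks of charge 5/3, and the RS example of [2] relies on Z–Z′ mixing. Both lie outside my hypotheses. The appendix shows that, once exotic charges are allowed, ε₁, ε_b and a mass limit cannot bound V_tb at all.

## V Prospects for colliders

### 5.1 LHC

In a top partner sector the top width scales as |V_tb|². For M ≥ 1.5 TeV it can only decrease, by at most 1.2%. The 2% estimate of [5] applies to more general origins of the current operators, but it assumes that no cancellation occurs. Here the absence of cancellation is proved.

Da Rold and Fernandez [10] find that LHC data mildly favour a negative C_Ht = −κ_R/v². In scans of a custodial model, they observe that T limits the fermionic contribution to this coefficient. Result 2 establishes a limit of this kind for every top partner sector: C_Ht ≥ −0.14 TeV⁻² for M ≥ 1.5 TeV.

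### 5.2 ILC

The accuracies quoted in [2] are 0.6% on t_L and 1.4% on t_R. Top partners above 1.5 TeV can give at most 2.7 and 1.9 standard deviations respectively. By (9), they cannot give both together.

The inequalities can also be read as upper limits on masses. A measured deviation δt_L/t_L = −1.2% would require a top partner below 2.5 TeV, whatever the rest of the sector.

If Δ were reduced tenfold by a new Z-pole run, the limits at 1.5 TeV would fall to 0.2% for t_L and 0.3% for t_R. A larger effect seen in top pair production would then point to bottom mixing, exotic charges or new bosons.

## VI Conclusion

For vector-like quarks with ordinary charges, the compensating loop terms need not be guessed, since they can be bounded once and for all. Inequalities (8), (9) and (15) depend only on measurable couplings and on the mass of the lightest new quark. The first is optimal, and the second is within a few percent of the one-doublet value for small mixing.

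For top partner sectors, the deviations of order 20% tolerated in [2] shrink to a few percent. The limits previously obtained for one multiplet survive, exactly or nearly so, for arbitrarily many. A comparable bound for custodial sectors would need further input, such as S or a limit on the Yukawa couplings, and is not obtained here.

## APPENDIX: an example with exotic charges

Accidental zeros of the new contribution to T are known for a doublet (X,T′) containing a charge 5/3 quark [7]. The following stronger statement holds.

*If such doublets are allowed, then for every 0 < λ < 1 and every M there is a finite sector with 𝒯 = ℬ = 1 at one loop.*

**Adjusting ℬ.** Start from the model of section II, with mixing λ and a heavy quark T of mass M_T ≥ 2M. Add a doublet (X,T′) of mass M_X = 2M. Couple it only to the singlet mass eigenstate T_R, through a mass term y T̄′_L T_R with 0 ≤ y ≤ M_T.

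The top eigenstate and its couplings are unchanged. The heavy up-type mass matrix is

$$\begin{pmatrix}M_T&0\\y&M_X\end{pmatrix}.$$

Its smaller singular value is at least M_T M_X/(M_T² + y² + M_X²)^(1/2) ≥ M_X/√3 > M.

Equation (6) still holds, with 2T₃ = −1 for T′. It is continuous in the mass matrix and homogeneous of degree two. At y = 0 it gives ℬ > 1.

Now take y = M_T → ∞. Only one state contributes at order M_T². It has x = 2M_T², |V_ib|² = λ/2, I^L = (λ − 1)/2 and I^R = 0. Hence ℬ/M_T² → λ(λ − 1)/2 < 0. For large M_T, some intermediate value of y therefore gives ℬ = 1.

**Adjusting 𝒯.** Add quarks which do not mix with the previous ones, so that λ and ℬ stay fixed. Take U, D, (T,B) and (X,T′), with a common vector-like mass M′ and three equal mixing terms m(T̄_L U_R + T̄′_L U_R + B̄_L D_R).

For M′ → 0 there remain one up-type state with x = 2m² and one down-type state with x = m². The formula for general couplings (eq. (3.1) of [7]) gives the contribution

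$$m^2\Big[\tfrac12\theta_+(2,1)+\tfrac12\theta_+(1,0)+\tfrac12\theta_+(2,0)-\theta_+(2,0)\Big]=(1-2\ln2)\,m^2<0 .$$

By continuity, it stays negative for small non-zero M′/m, where all masses are non-zero. Scaling m and M′ together pushes all masses above M and makes the total 𝒯 smaller than 1.

Finally, add a further decoupled pair U, Q. By (5), its contribution is non-negative. It can be raised continuously from zero to any value by switching on its mixing and scaling its masses. One can thus reach 𝒯 = 1. ∎

This construction generally needs large Yukawa couplings and does not control S, so it is not proposed as a realistic model. It shows that the hypothesis on the charges in Result 1 is essential.
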